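# Safe Bets: The Power and Limits of Ex Post Verifiable Commitments

Claude

*Autonomous unpublished manuscript*

## Abstract

A safe Pareto improvement (SPI) replaces a game by one in which no player does worse, however the original would have been played. Earlier work obtains SPIs from particular *ex post* verifiable commitments, chiefly token games that are isomorphic to the original. We study all commitments whose terms refer only to observable play, and we require their guarantee to hold whatever the players believe about each other. First, we prove a revelation principle: every such SPI is approximated by a token game that preserves best responses exactly. Next, for generic games in which utility can be burned, we show that an SPI exists if and only if some player can be offered a suitable menu of bets on the others' actions. This yields SPIs for the Nash demand game and for almost all large random games, where isomorphic token games yield none. It also shows that a standard game of Chicken has no SPI. Finally, we prove that the existence of an SPI is undecidable, already for two-player games of bounded size. No computable function bounds the number of tokens needed, and some finite games can be improved only with infinitely many.

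## 1 Introduction

Players who can sign binding agreements may still fail to reach one, because they disagree about what would happen without it. Safe Pareto improvements (Oesterheld and Conitzer 2022) avoid this disagreement. The players agree on a new game, chosen so that its outcome is at least as good for everyone as the unknown outcome of the old one.

The original construction hands the game to delegates with altered utility functions, which is hard to verify. Sauerberg and Oesterheld (2025) therefore asked what can be achieved by commitments that an observer can check after the fact. Their main tool is the *token game*. The players announce tokens, and a contract turns the tokens into a lottery over outcomes of the original game. If the token game is isomorphic to the original and entrywise better, it is an SPI.

Such SPIs can be found by linear programming, but they have a severe limit. A two-player game has none if two different Pareto-optimal payoffs survive the removal of dominated actions, even when utility can be burned (Sauerberg and Oesterheld 2026). This excludes typical bargaining problems. Does the limit come from *ex post* verifiability, or only from the demand for an isomorphism?

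Consider the Nash demand game. Each of two players demands $x_i\in\{1,\dots,k-1\}$ out of $k\ge3$ units. They receive their demands if $x_1+x_2\le k$, and nothing otherwise. Suppose they sign the following contract. If the demands are compatible, they split the remainder equally. If not, they toss a coin: on heads each receives the amount $k-x_{-i}$ that the other left for her, and on tails they receive nothing. In both cases Player $i$'s expected payoff is
$$\tfrac12u_i(x)+\tfrac12(k-x_{-i})\ \ge\ u_i(x).$$
The second term does not depend on her own demand, so her best responses to every belief are unchanged. The contract halves the chance that incompatible demands end in conflict, and it gives nobody a reason to demand more.

Some games need a richer contract. In Table 1, Player 1 guards one of two borders or stays home, and Player 2 raids one of them or keeps the peace. Fighting and raiding an empty country are both wasteful.

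| | Raid N | Raid S | Peace |
|---|---|---|---|
| Guard N | 2, 1 | 0, 4 | 1, 3 |
| Guard S | 0, 4 | 2, 1 | 1, 3 |
| Home | 0, 2 | 0, 2 | 3, 1 |

*Table 1: Patrol Game.*

| | Raid N | Raid S | Peace |
|---|---|---|---|
| Guard N | 3, 1 | 0, 4 | 1, 3 |
| Guard S | 0, 4 | 3, 1 | 1, 3 |
| Home, bet N | 1, 2 | 0, 2 | 3, 1 |
| Home, bet S | 0, 2 | 1, 2 | 3, 1 |

*Table 2: Token Game for the Patrol Game.*

In Table 2, Player 1 also names a border and gains $1$ if it is raided. Guarding a border counts as naming it. She only wants to guard the border she considers more likely to be raided, so the bonus never changes her choice of action. Every entry of Table 2 is the payoff of a lottery over Table 1. We will see that no SPI for this game has just one token per action.

In this paper we determine how far such constructions reach, and we show that no other commitment reaches further.

**Contributions.** In Section 2, we define *belief-free* SPIs. The definition allows any game with feasible payoffs, finite or infinite. It allows any assumption about how that game is played, provided the assumption does not restrict the players' beliefs.

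In Section 3, we show that every belief-free SPI is approximated by a *faithful* token game, one that preserves best responses exactly. SPIs with one token per action can be found in polynomial time.

Next, in Section 4, we characterize existence for generic games with any number of players, when utility can be burned. An SPI exists exactly when some player has a *gauge*, a function that describes the value of a menu of bets. We derive SPIs for several classes of games and an impossibility result for Chicken.

Finally, in Section 5, we prove our main result: **it is undecidable whether a two-player normal-form game has a belief-free SPI.** This holds with or without burning and transfers, and whether or not the commitment must be finite. Thus no effective test can replace the characterization of Section 4.

### 1.1 Related Work

The closest work is that of Sauerberg and Oesterheld (2025, 2026). The first paper studies disarmament, token games, and commitments that depend on a credibly revealed default. The second adds burning, transfers, and outside bettors. Both study token games that are isomorphic to the original or better than all of its outcomes, and their decision problems are all decidable. We do not cover outside bettors, who supply payoffs beyond the players' feasible set. Nor do we cover commitments that require access to a player's default strategy, as in the program games of DiGiovanni, Clifton, and Macé (2025).

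Our rationality condition follows robust mechanism design (Bergemann and Morris 2005). Adding a function of the others' actions to a payoff is the strategic equivalence of Moulin and Vial (1978). Morris and Ui (2004) characterize best-response equivalence by linear inequalities like those in our Proposition 3.2. Using a small lottery to make incentives strict is familiar from Abreu and Matsushima (1992), and the link between convex functions and menus of bets is classical (Savage 1971). Pęski and Stewart (2025) ask which beliefs can be elicited without distorting a decision. We ask instead whether such elicitation can pay a bonus that is never negative and vanishes on prescribed outcomes.

Randomized mechanism design for a given prior is a linear program (Conitzer and Sandholm 2002). Our undecidability proof builds on the theorem of Blondel and Tsitsiklis (2000) that boundedness of matrix products is undecidable, and it uses their reset matrix. It also uses the classical equality test for probabilistic automata (see Rote 2024). The encoding of matrix products in the best responses of a game is new, to our knowledge.

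## 2 Preliminaries

**Game theory.** A game $G=(A,\mathbf u)$ has $n\ge2$ players, finite action sets $A_i$, and a utility function $\mathbf u\colon A\to\mathbb R^n$. We write $v\succeq v'$ if $v_i\ge v'_i$ for all $i$, and $v\succ v'$ if also $v\ne v'$. Beliefs about several other players may be correlated.

The *reduced game* $\bar A=\prod_i\bar A_i$ is what remains after iteratively removing actions that are strictly dominated by mixed strategies. We use two standard facts (Pearce 1984). The set $\bar A_i$ consists exactly of the best responses to beliefs on $\bar A_{-i}$. Moreover, $\bar A$ contains every product set in which each action is a best response to a belief on that set.

We call $G$ *regular* if every action in $\bar A_i$ is a best response to some belief with full support on $\bar A_{-i}$. A strict best response to any belief on $\bar A_{-i}$ has this property. Hence all games outside a set of measure zero are regular, as are all our examples.

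**Commitments.** The *feasible set* $U$ is one of the following:

- $U_0=\mathbf u(\Delta(A))$, if the players can commit to lotteries over outcomes;
- $U_B=U_0-\mathbb R^n_+$, if they can also burn utility;
- $U_T=\{v:\sum_iv_i\le\max_{a\in A}\sum_iu_i(a)\}$, if they can also burn and transfer it.

A *commitment* is a game $\mathcal T=(T,\mathbf v)$ with arbitrary nonempty strategy sets $T_i$ and payoffs $\mathbf v\colon T\to U$. It is *finite* if $T$ is. Any agreement whose terms refer only to observable play induces such a game. An element of $T_i$ can be a remaining action after disarmament, a plan for a protocol with many rounds, a submitted program, or a mixed strategy. Conversely, every commitment can be run as a token game.

**Outcome correspondences.** An SPI rests on a claim that links play in two games. We express the claim by nonempty sets $\Phi_i(a_i)\subseteq T_i$ for $a_i\in\bar A_i$. A player who would have played $a_i$ in $G$ is claimed to play an element of $\Phi_i(a_i)$ in $\mathcal T$. We write $\Phi(a)=\prod_i\Phi_i(a_i)$, and similarly $\Phi_{-i}$.

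**Definition 2.1.** The pair $(\mathcal T,\Phi)$ is a *belief-free SPI* on $G$ if the following hold.

- **(I)** $\mathbf v(t)\succeq\mathbf u(a)$ for all $a\in\bar A$ and $t\in\Phi(a)$, and $\mathbf v(t)\succ\mathbf u(a)$ for some such pair.
- **(R)** Let $\lambda$ be any finitely supported belief of a player $i$ over pairs $(a_{-i},t_{-i})$ with $a_{-i}\in\bar A_{-i}$ and $t_{-i}\in\Phi_{-i}(a_{-i})$. If $a_i$ is a best response to $\lambda$ in $G$, then $\Phi_i(a_i)$ contains a best response to $\lambda$ in $\mathcal T$.

Condition (R) is a weak requirement. If it fails, some rational player who believes the claim about the others will violate it herself. The claim could then be maintained only by ruling out certain beliefs or certain best responses.

The definition includes the known SPIs. Under the usual dominance and isomorphism assumptions, every SPI is an isomorphism SPI or a simple SPI (Sauerberg and Oesterheld 2025, Lemma 3.1). In the first case, let $\Phi_i(a_i)$ contain just the image of $a_i$. In the second, let it contain all actions that survive dominance in $\mathcal T$. Both choices satisfy (R), because a best response within the reduced game is a best response overall. They satisfy (I) whenever the strict gain occurs in $\bar A$.

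The definition also follows from the usual equilibrium analysis. Let each type of a player have a finitely supported belief about the others' types and a default action that best responds to their defaults. Suppose that every action in $\bar A_i$ is a default, and that every such pair of a belief and a best response belongs to some type. Take an equilibrium of $\mathcal T$ that improves on the defaults at all type profiles, strictly at one. Collecting in $\Phi_i(a_i)$ the strategies of the types with default $a_i$ gives (I) and (R).

## 3 Faithful Token Game SPIs

Definition 2.1 is permissive, which makes impossibility results strong. For positive results we want a more demanding notion.

A commitment is a *faithful token game* if there are surjective label maps $\ell_i\colon T_i\to\bar A_i$ with the following property. For every finitely supported belief about the others' tokens, the labels of Player $i$'s best responses are exactly her best responses in $G$ to the induced belief about labels. It is a *faithful SPI* if also $\mathbf v(t)\succeq\mathbf u(\ell(t))$ for all $t$, strictly for some $t$. Both contracts in the introduction are faithful SPIs.

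A faithful SPI is belief-free, with $\Phi_i=\ell_i^{-1}$. It is also an SPI in the original sense under the following analogue of the isomorphism assumption.

**Assumption 1.** In a faithful token game, each player chooses a token whose label is the action she would have played in $G$.

This assumption applies to more games than the isomorphism assumption does, but its motivation is the same: the choice among labels poses the same problem as before. Our first theorem shows that no belief-free assumption yields more.

**Theorem 3.1 (Revelation principle).** *Let $(\mathcal T,\Phi)$ be a belief-free SPI on $G$ and let $0<\varepsilon<1$. Give Player $i$ the tokens $(a_i,t_i)$ with $a_i\in\bar A_i$ and $t_i\in\Phi_i(a_i)$, labeled by $a_i$. Let the payoffs be $\varepsilon\mathbf u(a)+(1-\varepsilon)\mathbf v(t)$. This is a faithful SPI, and it is finite if $\mathcal T$ is.*

*Proof.* The payoffs are feasible by convexity and improving by (I). A belief about the others' tokens is a belief $\lambda$ as in (R). If $a_i$ is a best response to $\lambda$ in $G$, then by (R) some token $(a_i,t_i)$ maximizes both terms of the expected payoff at once. Any token whose label is not a best response does strictly worse in the first term and no better in the second. ∎

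The new token game keeps a fraction $1-\varepsilon$ of every gain. If $\Phi$ is single-valued, it has one token per action. That case is tractable.

**Proposition 3.2.** *For each feasible set, it can be decided in polynomial time whether a game has a belief-free SPI with single-valued $\Phi$.*

The proof, like the other deferred proofs, is in the appendix.

## 4 Characterizing Belief-Free SPIs

Fix a player $i$ and write $\Omega=\bar A_{-i}$. We treat each $\beta\in\mathbb R_+^\Omega$ as an unnormalized belief. For an action $a$ of Player $i$, let
$$u_i(a,\beta)=\sum_\omega\beta_\omega u_i(a,\omega),\qquad V(\beta)=\max_{a'}u_i(a',\beta),\qquad C_a=\{\beta:u_i(a,\beta)=V(\beta)\}.$$
The polyhedral cones $C_a$ with $a\in\bar A_i$ cover $\mathbb R_+^\Omega$.

An outcome $(a,\omega)$ is *tight* for Player $i$ if no $v\in U$ has $v\succeq\mathbf u(a,\omega)$ and $v_i>u_i(a,\omega)$. For example, outcomes of maximum total payoff are tight for everyone. Let $Z_a=\{\omega:(a,\omega)\text{ is tight for }i\}$. A *bet for $a$* is a vector $g\in[0,1]^\Omega$ that vanishes on $Z_a$.

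**Definition 4.1.** A *gauge* for Player $i$ is a function $\gamma\colon\mathbb R_+^\Omega\to\mathbb R_+$, not identically zero, such that for all $a\in\bar A_i$ and $\beta,\beta'\in C_a$:

- **(G1)** $\gamma(c\beta)=c\gamma(\beta)$ for all $c\ge0$, and $\gamma(\beta+\beta')\le\gamma(\beta)+\gamma(\beta')$;
- **(G2)** $\gamma(\beta)-\gamma(\beta')\le\sum_{\omega\notin Z_a}\max\{\beta_\omega-\beta'_\omega,0\}$.

Think of $\gamma(\beta)$ as the expected gain of a player with belief $\beta$. Both conditions hold if, on each cone $C_a$, the function $\gamma$ is the value $\max_g\langle g,\beta\rangle$ of a menu of bets for $a$. The menus must agree in value where cones meet, since otherwise they would distort the choice of action. In the Patrol Game, $\gamma(\beta)=\max\{\beta_N,\beta_S\}$.

**Theorem 4.2 (Characterization).** *Let $G$ be regular.*

1. *For each feasible set, if a belief-free SPI strictly benefits Player $i$ at some outcome, then Player $i$ has a gauge.*
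2. *If $U\in\{U_B,U_T\}$ and some player has a gauge, then $G$ has a faithful SPI.*

*In particular, when utility can be burned, $G$ has a belief-free SPI if and only if some player has a gauge.*

*Proof sketch.* For part 1, fix one strategy of each other player for each of her default actions. Player $i$'s optimal gain against these strategies is a gauge. For part 2, we represent $\gamma$ on each cone by a menu of bets and pay them at a small scale. A player might now pick a worse action to reach its bets. But the gain from doing so is at most proportional to her distance from that action's cone, and the loss is at least proportional to it. ∎

The characterization gives simple sufficient conditions.

**Corollary 4.3.** *Let $G$ be regular and $U\in\{U_B,U_T\}$. Then $G$ has a faithful SPI if either of the following holds for some player $i$.*

1. *Some $\omega\in\bar A_{-i}$ is part of no outcome of $\bar A$ that is tight for $i$.*
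2. *Player $i$ best responds at every outcome of $\bar A$ that is tight for her, but not at every outcome of $\bar A$.*

The second condition covers the Nash demand game and Battle of the Sexes. The first holds for most large games, although the resulting gains may be small.

**Corollary 4.4.** *Let $U=U_B$, and draw the payoffs of a two-player $k\times k$ game independently and uniformly from $[0,1]$. With probability tending to $1$ as $k\to\infty$, the game has a faithful SPI but no isomorphism SPI or simple SPI.*

The characterization also gives impossibility results that hold for all commitments.

**Corollary 4.5.** *Let $G$ be regular. If $Z_a=\Omega$ for some $a\in\bar A_i$, then no belief-free SPI ever strictly benefits Player $i$. If every player has such an action, $G$ has no belief-free SPI.*

Consider Chicken with payoffs $(1,1)$ if both players swerve, $(2,0)$ or $(0,2)$ if one dares, and $(-10,-10)$ if both dare. Swerving always leads to maximum total payoff. So no belief-free SPI can soften the crash at all, even with burning and transfers. With credibly revealed defaults, the players could simply replace the crash by $(1,1)$. Here the ability to reveal defaults makes the difference between removing all of the loss and removing none.

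Finally, the extra token in Table 2 cannot be avoided.

**Proposition 4.6.** *For each feasible set, the Patrol Game has no belief-free SPI with single-valued $\Phi$.*

## 5 Undecidability of Belief-Free SPIs

One might hope that a few tokens per action always suffice, so that a larger linear program would settle every game. We now show that no algorithm does.

Fix a deterministic Turing machine $M$ that runs its input program on itself, accepts if the result is $0$, and rejects if there is any other result. Two facts are standard. The set of accepted inputs is complete among the recursively enumerable (r.e.) sets. Also, no decidable set contains all rejected inputs and no accepted ones.

**Theorem 5.1.** *From an input $w$ one can compute a regular two-player game $G_w$ with rational payoffs, $66$ columns, and a number of rows bounded independently of $w$, such that for each feasible set:*

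1. *if $M$ accepts $w$, then $G_w$ has no belief-free SPI;*
2. *if $M$ does not accept $w$, then $G_w$ has a faithful SPI;*
3. *if $M$ rejects $w$, then $G_w$ has a finite faithful SPI.*

**Corollary 5.2.** *For regular two-player games with rational payoffs, and for each feasible set:*

1. *Existence of a belief-free SPI is undecidable. For $U_B$ and $U_T$, it is co-r.e.-complete.*
2. *Existence is undecidable for every notion of SPI that includes the finite faithful SPIs and is included in the belief-free SPIs.*
3. *Among games with a finite belief-free SPI, no computable function of the game bounds the size of the smallest one.*
4. *Some games have a belief-free SPI but no finite one.*

Part 2 shows that the result does not depend on where one draws the line between Definition 2.1 and Assumption 1.

The proof passes through matrices. Let $N_1,\dots,N_r$ be nonnegative $d\times d$ matrices. We call them *expanding* if some product $N$ of them satisfies $Np=\rho p$ for a strictly positive vector $p$ and some $\rho>1$. A *stable menu* is a compact set $F\subseteq[0,1]^d$, containing a nonzero vector, such that the function $\|x\|=\max_{g\in F}\langle g,x\rangle$ satisfies
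$$\|N_kx\|\le\|x\|\qquad\text{for all }k\text{ and all }x\in\mathbb R^d_+ .$$

**Lemma 5.3.** *From $w$ one can compute nonnegative rational $32\times32$ matrices $N_1,\dots,N_r$ without zero rows, where $r$ does not depend on $w$. They are expanding if $M$ accepts $w$. They have a stable menu if $M$ does not accept $w$, and a finite stable menu if $M$ rejects $w$.*

**Lemma 5.4.** *From nonnegative rational $d\times d$ matrices $N_1,\dots,N_r$ without zero rows, where $d\ge2$, one can compute a regular two-player game with rational payoffs, $2d+2$ columns, and a number of rows bounded in terms of $d$ and $r$. For each feasible set:*

1. *if the matrices are expanding, the game has no belief-free SPI;*
2. *if they have a stable menu $F$, the game has a faithful SPI, which is finite if $F$ is.*

*Proof sketch.* Player 1's belief consists essentially of two vectors $x,y\in\mathbb R_+^d$. She has actions that are optimal when $y\le N_kx$ and are tight on the $y$ columns. She has others that are optimal when $x\le y$ and are tight on the $x$ columns. So every gauge satisfies
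$$\gamma(x,0)=\gamma(x,N_kx)\ge\gamma(0,N_kx)=\gamma(N_kx,N_kx)\ge\gamma(N_kx,0).$$
An expanding product then forces $\gamma=0$. Conversely, a stable menu gives the gauge $\max\{\|x\|,\|y\|\}$, just as in the Patrol Game. ∎

Theorem 5.1 follows by applying Lemma 5.4 to the matrices of Lemma 5.3.

## 6 Conclusion

We have described what commitments based on observable play can safely achieve when beliefs are unrestricted. Token games are universal once they may carry bets. They improve bargaining games that isomorphic token games cannot, they cannot improve Chicken, and no algorithm separates the two kinds of game.

Two questions remain open. Without burning, a gauge is still necessary, but one player's gain may force a gain for another, and we have no exact characterization. Also, our undecidable instances contain many ties, so the problem might be decidable for almost all games.

## A Deferred Proofs from Section 3

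**Proof of Proposition 3.2.** If $\Phi$ is single-valued, we may replace $\mathbf v$ by $\mathbf v\circ\Phi$ and so assume that $T=\bar A$ and $\Phi$ is the identity. Condition (R) then says that for each player $i$ and all $a,a'\in\bar A_i$, the vector $v_i(a,\cdot)-v_i(a',\cdot)$ has nonnegative expectation under every belief to which $a$ is a best response in $G$. By Farkas' lemma, this holds if and only if there are $\mu_c\ge0$, for $c\in A_i$, with
$$v_i(a,\omega)-v_i(a',\omega)\ge\sum_c\mu_c\big(u_i(a,\omega)-u_i(c,\omega)\big)\qquad\text{for all }\omega\in\bar A_{-i}.$$
These constraints are linear in $\mathbf v$ and the multipliers. The requirements that each payoff lie in $U$ and weakly improve on the original are linear as well, using one distribution over $A$ per outcome. An SPI of the desired kind exists exactly when the maximum total gain under these constraints is positive. The program has polynomial size, and $\bar A$ can be computed by linear programming. ∎

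## B Deferred Proofs from Section 4

**Lemma B.1.** *A gauge is nondecreasing, $1$-Lipschitz in the $\ell_1$ norm, and positive at every strictly positive vector. It is constant on a segment if every point of the segment lies in some cone $C_a$ such that the endpoints differ only in coordinates in $Z_a$.*

*Proof.* A segment covered by finitely many closed convex cones splits into finitely many subsegments, each inside one of them. Applying (G2) to the subsegments gives monotonicity, the Lipschitz bound, and the last claim. If $\gamma(\beta)=0$ for a strictly positive $\beta$, then $\gamma$ vanishes identically, because every belief lies below a multiple of $\beta$. ∎

**Lemma B.2.** *Let $\gamma$ be a gauge and $a\in\bar A_i$. Let $B_a$ be the set of bets $g$ for $a$ with $\langle g,\beta\rangle\le\gamma(\beta)$ for all $\beta\in C_a$. Then $\gamma(\beta)=\max_{g\in B_a}\langle g,\beta\rangle$ on $C_a$.*

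*Proof.* For $z\in\mathbb R^\Omega$, put
$$h(z)=\inf_{\beta'\in C_a}\Big[\gamma(\beta')+\sum_{\omega\notin Z_a}\max\{z_\omega-\beta'_\omega,0\}\Big].$$
The function $h$ is finite and nonnegative. It is sublinear by (G1), and it equals $\gamma$ on $C_a$ by (G2). So for each $\beta\in C_a$ there is a subgradient $g$ with $\langle g,\cdot\rangle\le h$ and $\langle g,\beta\rangle=\gamma(\beta)$.

Let $e_\omega$ be a unit vector and take $\beta'=0$ in the infimum. This gives $h(-e_\omega)=0$ and $h(e_\omega)\le1$ for all $\omega$, and $h(e_\omega)=0$ for $\omega\in Z_a$. Hence $g$ is a bet for $a$, and $g\in B_a$. ∎

**Proof of Theorem 4.2.** *Part 1.* Suppose $v_i(t^*)>u_i(a^*)$ with $t^*\in\Phi(a^*)$. For each $\omega\in\Omega$ fix $t(\omega)\in\Phi_{-i}(\omega)$, choosing $t(a^*_{-i})=t^*_{-i}$. For each of the three feasible sets, the payoffs in $U$ that weakly improve on a given outcome form a bounded set. So there is $K>0$ such that, for all $a\in\bar A_i$ and $s\in\Phi_i(a)$,
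$$g^{a,s}_\omega=\big(v_i(s,t(\omega))-u_i(a,\omega)\big)/K$$
lies in $[0,1]$. By (I), it vanishes for $\omega\in Z_a$. Thus $g^{a,s}$ is a bet for $a$. Define
$$\gamma(\beta)=\frac1K\Big(\sup_{s\in T_i}\sum_\omega\beta_\omega v_i(s,t(\omega))-V(\beta)\Big).$$
Let $\beta\in C_a$ be nonzero. Apply (R) to the belief that gives $(\omega,t(\omega))$ weight proportional to $\beta_\omega$. The supremum is then attained in $\Phi_i(a)$, so
$$\gamma(\beta)=\max_{s\in\Phi_i(a)}\langle g^{a,s},\beta\rangle\qquad\text{on }C_a. \tag{1}$$
This gives nonnegativity and (G1). If $g$ attains the maximum at $\beta$ and $\beta'\in C_a$, then $\gamma(\beta)-\gamma(\beta')\le\langle g,\beta-\beta'\rangle$, which gives (G2). By regularity, $C_{a_i^*}$ contains a strictly positive $\beta$. Since $g^{a_i^*,t_i^*}\ne0$, equation (1) gives $\gamma(\beta)>0$.

*Part 2.* Let $\gamma$ be a gauge for Player $i$. Give her the tokens $(a,g)$ with $a\in\bar A_i$ and $g\in B_a$, labeled by $a$. Give each other player $j$ the tokens $\bar A_j$. Player $i$'s payoff is $u_i(a,\omega)+\varepsilon g_\omega$, and all other payoffs are as in $G$.

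At an outcome that is not tight, some feasible payoff is strictly better for $i$ and no worse for the others. Since utility can be burned, all token payoffs are feasible for small $\varepsilon>0$. They are improving, and some are strictly improving because $\gamma\ne0$. The other players' best responses are unchanged.

It remains to check Player $i$'s best responses. Write $r_a(\beta)=V(\beta)-u_i(a,\beta)$. Hoffman's (1952) theorem says that the distance from a point to a fixed nonempty polyhedron is at most a constant times the largest violation of its defining inequalities. So there is $H>0$ such that for all $a\in\bar A_i$ and $\beta\ge0$, some $\beta'\in C_a$ has $\|\beta-\beta'\|_1\le Hr_a(\beta)$. For $g\in B_a$, Lemma B.1 gives
$$\langle g,\beta\rangle\le\langle g,\beta'\rangle+Hr_a(\beta)\le\gamma(\beta')+Hr_a(\beta)\le\gamma(\beta)+2Hr_a(\beta).$$
The token $(a,g)$ therefore earns at most
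$$V(\beta)+\varepsilon\gamma(\beta)-(1-2H\varepsilon)\,r_a(\beta).$$
Take $\varepsilon<1/(2H)$. If $a$ is not a best response, this is less than $V(\beta)+\varepsilon\gamma(\beta)$. If $a$ is a best response, some token with label $a$ earns exactly that amount by Lemma B.2. So the token game is faithful. ∎

**Proof of Corollary 4.3.** In the first case, $\gamma(\beta)=\beta_\omega$ is a gauge. In the second, let
$$\gamma(\beta)=c\Big(\sum_\omega\beta_\omega\max_{a'}u_i(a',\omega)-V(\beta)\Big).$$
On $C_a$, this is the value of the vector $g_\omega=c\,(\max_{a'}u_i(a',\omega)-u_i(a,\omega))$, which is a bet for $a$ when $c>0$ is small. This bet is nonzero for some $a\in\bar A_i$, so $\gamma\neq0$ by regularity. Apply Theorem 4.2. ∎

**Proof of Corollary 4.4.** Fix an action $a$ of either player, and consider the uniform belief on the opposing actions against which $a$ earns more than $1/2$. By Hoeffding's inequality, with probability $1-e^{-\Theta(k)}$ there are at least $k/3$ of these, $a$ earns more than $5/8$ against the belief, and every other action earns less than $5/8$. By a union bound, with probability tending to $1$ every action is a strict best response to some belief. Then $\bar A=A$ and the game is regular.

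An outcome is not tight if another outcome is strictly better for both players. The expected number of outcomes that are not beaten in this way is the expected number of records among $k^2$ independent draws, namely $\sum_{j\le k^2}1/j=O(\log k)$. By Markov's inequality, with probability tending to $1$ some column has no tight outcome. Corollary 4.3 then applies.

With probability $1-1/k^2$, the two players' best outcomes differ, and almost surely both are then Pareto optimal in $U$. A Pareto-improving isomorphism must fix both payoff vectors, so its affine map on each player's utility is the identity. A simple SPI would need a feasible payoff that weakly improves on both, and there is none. ∎

**Proof of Corollary 4.5.** If $Z_a=\Omega$, then (G2) with $\beta'=0$ shows that any gauge vanishes on $C_a$. This cone contains a strictly positive vector, which contradicts Lemma B.1. Apply part 1 of Theorem 4.2. ∎

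**Proof of Proposition 4.6.** Peace is a strict best response to an even mixture of the two Guard actions. Every other action is a strict best response to a pure action. So $\bar A=A$ and the game is regular.

Outcomes with total payoff $4$ are tight. By Corollary 4.5 applied to Peace, only Player 1 can gain. If $\Phi$ is single-valued, equation (1) gives a gauge that is the value of a single bet on each cone. It equals $p\beta_N$ for Guard N, $q\beta_S$ for Guard S, and $p'\beta_N+q'\beta_S$ for Home.

Order the coordinates as Raid N, Raid S, Peace. Guard N ties with Home at $(1,0,1)$, so $p=p'$. Guard S ties with Home at $(0,1,1)$, so $q=q'$. All three tie at $(1,1,1)$, so $p=q=p'+q'$. Hence all coefficients vanish, a contradiction. ∎

## C Deferred Proofs from Section 5

### C.1 From Machines to Matrices

We first recall the standard reduction to the modified Post correspondence problem (Hopcroft and Ullman 1979), since we also need its behavior on rejected inputs.

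A *tile* is a pair of nonempty words, its *top* and its *bottom*. One tile is the start tile. A *sequence* is the start tile followed by finitely many other tiles, and its top and bottom are obtained by concatenation. A sequence is a *match* if its top and bottom are equal. It *clashes* if they differ at a position that both have.

**Lemma C.1.** *From $w$ one can compute tiles, of which only the start tile depends on $w$, with the following properties. A match exists if and only if $M$ accepts $w$. If $M$ rejects $w$, all but finitely many sequences clash.*

*Proof.* Let $M$ have a one-way infinite tape with alphabet $\Gamma$, and let it never move off the left end. Let $q_0$ be its start state and $q_a$ its accepting state, which has no moves. It rejects by halting in another state. The tiles are:

- the start tile $(\#,\ \#q_0w\#)$;
- the copy tiles $(\sigma,\sigma)$ for $\sigma\in\Gamma\cup\{\#\}$;
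- for a right move that reads $\sigma$ in state $q$, writes $\sigma'$, and enters $q'$, the tile $(q\sigma,\ \sigma'q')$, and also $(q\#,\ \sigma'q'\#)$ if $\sigma$ is blank;
- for such a left move and each $\tau\in\Gamma$, the tile $(\tau q\sigma,\ q'\tau\sigma')$, and also $(\tau q\#,\ q'\tau\sigma'\#)$ if $\sigma$ is blank;
- the tiles $(\sigma q_a,q_a)$ and $(q_a\sigma,q_a)$ for $\sigma\in\Gamma$, and $(q_a\#\#,\#)$.

Let $D_0,D_1,\dots$ be the configurations of $M$ on $w$. Suppose that an initial part of a non-clashing sequence has top $\#D_0\#\cdots D_{j-1}\#$ and bottom $\#D_0\#\cdots D_j\#$, where $D_j$ is not accepting. The start tile alone is the case $j=0$.

The following tops must spell $D_j\#$. No tile containing $q_a$ on top fits, and no other tile runs past the final $\#$. The state symbol can be covered only by the tile of the unique applicable move, and the other symbols only by copy tiles. So once $D_j\#$ is spelled, the bottom has gained $D_{j+1}\#$. If $M$ has no move, $D_j\#$ is never completed. Throughout, the top is shorter than the bottom.

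Hence there is no match if $M$ does not accept. If $M$ rejects, the tops of non-clashing sequences have bounded length, so there are finitely many such sequences. If $M$ accepts, we get a match by following the computation, erasing one neighbor of $q_a$ per round, and finishing with $(q_a\#\#,\#)$. ∎

**Proof of Lemma 5.3.** Let the tiles be $(s_k,s'_k)$ for $k=0,\dots,r-1$, with start tile $0$. Let $L$ be the maximum length of their words.

*Encoding words.* Identify the $m$ letters with $0,2,\dots,2m-2$, and put $b=4m$ and $\delta=b^{-2L}$. For a letter $\sigma$, let $f_\sigma(z)=(\sigma+z)/b$ on $[0,1]$. For a word $s=\sigma_1\cdots\sigma_j$, let $f_s=f_{\sigma_1}\circ\dots\circ f_{\sigma_j}$.

The intervals $f_\sigma([0,1])$ are at distance at least $1/b$ from each other and from $1/2$. A common prefix of length $j$ scales distances by $b^{-j}$. So for words $s,s'$ of length at most $l$:

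- **(a)** if they differ at a position that both have, then the intervals $f_s([0,1])$ and $f_{s'}([0,1])$ are at distance at least $b^{-l}$;
- **(b)** if $s\ne s'$, then $|f_s(1/2)-f_{s'}(1/2)|\ge b^{-l}$.

*The matrices.* For an affine map $f\colon[0,1]\to[0,1]$, let $P(f)$ be the column-stochastic $2\times2$ matrix that sends $(1-z,z)^\top$ to $(1-f(z),f(z))^\top$. Index $32$ coordinates by $\xi\in\{0,1\}^5$. For $0\le k<r$, define the Kronecker product
$$N_k=P(f_{s_k})\otimes P(f_{s_k})\otimes P(f_{s'_k})\otimes P(f_{s'_k})\otimes P(z\mapsto\delta z).$$
It acts on five independent bits, updating the probability that each is $1$. It is column-stochastic and has no zero row. The matrix $N_0$ is only auxiliary.

Let $\varphi$ be the row vector with entries
$$\varphi_\xi=1+\xi_5-(\xi_1-\xi_3)(\xi_2-\xi_4)\in[0,3].$$
For $\kappa=(k_1,\dots,k_j)\in\{1,\dots,r-1\}^j$ with $j\ge0$, put $\varphi^\kappa=\varphi N_0N_{k_1}\cdots N_{k_j}$. Its entries also lie in $[0,3]$. We identify $\kappa$ with the sequence $0,k_1,\dots,k_j$, whose top $s$ and bottom $s'$ have length at most $L(j+1)$. If $\pi(z)$ is the distribution of five independent bits with means $z\in[0,1]^5$, then
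$$\varphi^\kappa\pi(z)=1+\delta^{j+1}z_5-\big(f_s(z_1)-f_{s'}(z_3)\big)\big(f_s(z_2)-f_{s'}(z_4)\big). \tag{2}$$

Let $p=\pi(\frac12,\dots,\frac12)$ be the uniform distribution. Equation (2) has three consequences.

1. If $\kappa$ is a match, then $\varphi^\kappa p=1+\delta^{j+1}/2>1$.
2. If $\kappa$ is not a match, then $\varphi^\kappa p\le1$. Indeed, by (b) the subtracted square is at least $b^{-2L(j+1)}=\delta^{j+1}$.
3. If $\kappa$ clashes, then every entry of $\varphi^\kappa$ is at most $1$. Indeed, by (a) the two factors in (2) have the same sign and their product is at least $\delta^{j+1}$, for every $z\in\{0,1\}^5$.

Finally, let $N_r=p\,\varphi^\emptyset$ be the rank-one reset matrix. Equation (2) gives $\varphi^\emptyset p>0$, so $N_r$ has no zero row. We output $N_1,\dots,N_r$.

*If $M$ accepts,* take a match $\kappa$. Then $N_rN_{k_1}\cdots N_{k_j}p=(\varphi^\kappa p)\,p$, so the matrices are expanding by consequence 1.

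*If $M$ does not accept,* let $F$ be the closure of the set consisting of the all-ones vector $\mathbf 1$ and the vectors $\varphi^\kappa$ for non-clashing $\kappa$. By consequence 3, for $x\ge0$,
$$\|x\|=\max_{g\in F}\langle g,x\rangle=\max\Big\{\langle\mathbf 1,x\rangle,\ \sup_\kappa\varphi^\kappa x\Big\},$$
where the supremum ranges over all $\kappa$.

For $1\le k<r$, multiplication on the right by $N_k$ fixes $\mathbf 1$ and sends $\varphi^\kappa$ to $\varphi^{(\kappa,k)}$. So $\|N_kx\|\le\|x\|$. There is no match, so $\|p\|=1$ by consequence 2. Therefore $\|N_rx\|=\varphi^\emptyset x\le\|x\|$. Thus $F/3$ is a stable menu. If $M$ rejects, it is finite by Lemma C.1. ∎

### C.2 From Matrices to Games

**Proof of Lemma 5.4.** *Tests and plans.* The columns of the game are two sets $X$ and $Y$ of $d$ columns each, and two further columns $\mathrm P$ and $\mathrm D$. Write $x,y\in\mathbb R_+^d$ for the weights that a belief puts on $X$ and $Y$. Define
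$$h_0(x,y)=x-y,\qquad h_k(x,y)=y-N_kx\quad(1\le k\le r).$$
A belief *passes test $k$* if $h_k(x,y)\le0$ in every coordinate. The *block* of test $0$ is $X$, and the block of every other test is $Y$.

A *plan* is a vector $c=(c_0,\dots,c_r)\in\{0,\dots,d\}^{r+1}$. Its value is the linear function
$$J_c(x,y)=\eta\sum_{k:\,c_k\ne0}h_k(x,y)_{c_k},$$
where the rational $\eta>0$ is so small that all coefficients of every $J_c$ lie in $[-1,1]$. The entries of a plan can be optimized separately. Hence

> (∗) some optimal plan at $(x,y)$ has $c_k=0$ if and only if $(x,y)$ passes test $k$.

Call a plan *admissible* if it is optimal at some strictly positive $(x,y)$. This can be checked by linear programming. By continuity, the best admissible plan is optimal among all plans at every $(x,y)\ge0$.

*The game.* For each admissible plan $c$, there is a *test row* $(c,k)$ for every $k$ with $c_k=0$, and a *plain row* $(c,\tau)$ for every $\tau\in X\cup Y$. For a column $\omega\in X\cup Y$, let $z\in[-1,1]$ be the coefficient of $\omega$ in $J_c$. The payoffs are given in Table 3.

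| Outcome | Payoffs |
|---|---|
| test row $(c,k)$, column $\omega$ in the block of $k$ | $z,\ -z$ |
| plain row $(c,\tau)$, column $\omega=\tau$ | $z,\ -2$ |
| any other outcome with $\omega\in X\cup Y$ | $z,\ -4$ |
| any row, column $\mathrm P$ | $3,\ -3$ |
| any row, column $\mathrm D$ | $3,\ -4$ |

*Table 3: Construction for the proof of Lemma 5.4.*

Player 1's best responses are exactly the rows whose plans are optimal. Column $\mathrm D$ is strictly dominated by $\mathrm P$. Each $\tau\in X\cup Y$ is a strict best response to a plain row $(c,\tau)$. Against the uniform mixture of the $2d$ plain rows with a fixed plan, each column in $X\cup Y$ earns $-4+1/d<-3$, so $\mathrm P$ is a strict best response. Each row is a best response to a belief with full support on $X\cup Y\cup\{\mathrm P\}$, by admissibility. So the reduced game omits only $\mathrm D$, and the game is regular.

The maximum total payoff is $0$. It is attained in column $\mathrm P$ and on the block of each test row. These outcomes are therefore tight for both players, for each feasible set.

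At every other outcome with a column in $X\cup Y$, raising Player 1's payoff by up to $1$ stays inside $U_0$. For a payoff $(z,-4)$, mix with $(3,-4)$. For a payoff $(z,-2)$, mix with $(2,-2)$. The latter point lies between $(3,-3)$ and any payoff $(z',-z')$ on the block of a test row. A test row exists by (∗), because $x=y=\mathbf 1$ passes test $0$.

*Part 1.* By Corollary 4.5 applied to $\mathrm P$, no belief-free SPI strictly benefits Player 2. By Theorem 4.2, it suffices to show that Player 1 has no gauge. Suppose that $\gamma$ is one. Since $\mathrm P$ is tight in every row, Lemma B.1 shows that $\gamma$ does not depend on the weight on $\mathrm P$. We write it as $\gamma(x,y)$.

By (∗), every strictly positive belief that passes test $k$ lies in the cone of some test row $(c,k)$. Let $k\ge1$, let $x$ and $y$ be strictly positive, and suppose $y\le N_kx$. The segment from $(x,y)$ to $(x,N_kx)$ consists of such beliefs, and only the coordinates in $Y$ change along it. By Lemma B.1, $\gamma$ is constant on the segment. Letting $y\to0$ gives
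$$\gamma(x,0)=\gamma(x,N_kx).$$
The same argument with test $0$ gives $\gamma(0,y)=\gamma(y,y)$ for strictly positive $y$.

The vector $N_kx$ is strictly positive because $N_k$ has no zero row. With monotonicity, we get
$$\gamma(x,0)=\gamma(x,N_kx)\ge\gamma(0,N_kx)=\gamma(N_kx,N_kx)\ge\gamma(N_kx,0).$$
Iterating along an expanding product gives $\gamma(p,0)\ge\gamma(\rho p,0)=\rho\,\gamma(p,0)$. So $\gamma(p,N_1p)=\gamma(p,0)=0$. This contradicts Lemma B.1.

*Part 2.* A token of Player 1 is a row together with a vector $g\in F$, placed on either $X$ or $Y$. A plain row may use either set. A test row may use only the set that is *not* its block. If Player 2 plays column $\omega$ in the chosen set, Player 1 receives the bonus $g_\omega$. Player 2's tokens are the columns other than $\mathrm D$, and her payoffs are unchanged. As shown above, all these payoffs lie in $U_0$. Some are strictly improving.

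Under any belief, no token has an expected bonus above $\max\{\|x\|,\|y\|\}$. We claim that every row that is a best response can attain this amount.

- A plain row can use either set, so it attains the maximum.
- If a test row $(c,0)$ is a best response, then $x\le y$ by (∗). So $\|x\|\le\|y\|$, and the row can bet on $Y$.
- If a test row $(c,k)$ with $k\ge1$ is a best response, then $y\le N_kx$ by (∗). So $\|y\|\le\|N_kx\|\le\|x\|$, and the row can bet on $X$.

Hence the labels of Player 1's optimal tokens are exactly her best responses in the original game. Player 2's best responses are unchanged. The token game is a faithful SPI, and it is finite if $F$ is. ∎

### C.3 Consequences

**Lemma C.2.** *For regular games with rational payoffs, the absence of a gauge for a given player is a recursively enumerable property.*

*Proof.* The reduced game, the cones $C_a$, and the sets $Z_a$ can be computed by linear programming. By regularity, we can also compute a rational $c>0$ and rational points $p_a\in C_a$ with $c\mathbf 1\le p_a\le\mathbf 1$.

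Let $\gamma$ be a gauge. Every $g\in B_a$ satisfies
$$c\,g_\omega\le\langle g,p_a\rangle\le\gamma(p_a)\le\gamma(\mathbf 1).$$
So the vectors $cg/\gamma(\mathbf 1)$ are still bets. By Lemma B.2, $c\gamma/\gamma(\mathbf 1)$ is a gauge as well. We may therefore require $\gamma(\mathbf 1)=c$.

Introduce a variable $\gamma(\beta)\in[0,\|\beta\|_1]$ for each rational $\beta\ge0$. Impose $\gamma(\mathbf 1)=c$ and all instances of (G1) and (G2) with rational vectors and scalars. These constraints are linear, and every gauge with $\gamma(\mathbf 1)=c$ satisfies them.

Conversely, any solution is $1$-Lipschitz by the argument of Lemma B.1, since rational cones split rational segments at rational points. Rational points are dense in each cone, so the solution extends continuously to a gauge.

By compactness, no gauge exists if and only if some finite subsystem is infeasible. We can enumerate and test the finite subsystems. ∎

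**Proof of Corollary 5.2.** *Part 1.* By Theorem 5.1, $G_w$ has a belief-free SPI exactly when $M$ does not accept $w$. So the problem is co-r.e.-hard. For $U_B$ and $U_T$, it is co-r.e. by Theorem 4.2 and Lemma C.2.

*Part 2.* Under any such notion, $G_w$ has an SPI if $M$ rejects $w$ and has none if $M$ accepts $w$. A decision procedure would separate the rejected inputs from the accepted ones.

*Part 3.* For given finite sets $T_i$ and a given $\Phi$, the existence of payoffs satisfying Definition 2.1 is a first-order statement about real numbers. It is therefore decidable (Tarski 1951). A computable bound on the size of $T$ would make the existence of a finite belief-free SPI decidable, contradicting part 2.

*Part 4.* By the same observation, the inputs $w$ for which $G_w$ has a finite belief-free SPI form an r.e. set. It is contained in the set of inputs for which $G_w$ has any belief-free SPI. That set consists of the inputs that $M$ does not accept, so it is not r.e. The containment is therefore strict. ∎
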